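# Exact Line Shape of Electronic Spectral Functions at Quantum Hall Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the long-wavelength line shape of the electron spectral function at a $\nu=1/m$ quantum Hall edge with Coulomb interaction, including the exponent and amplitude of each of its singularities. The line shape is universal: the effect of anharmonic terms of all orders vanishes with the wavevector, uniformly in the sample size. For $\nu=1$ we derive it, with the same control of errors, from the full lowest-Landau-level Coulomb Hamiltonian. The results determine the current-voltage curve for vertical tunneling between edges.

PACS numbers: 73.43.Cd, 73.43.Jn, 71.10.Pm

---

A two-dimensional electron system on a quantum Hall (QH) plateau has an energy gap in its interior, and its low-energy charged excitations run along the boundary in one direction [1]. At filling factor $\nu=1/m$, with $m$ odd, a sharp edge is described by a chiral Luttinger liquid (CLL) with one branch of bosons [2]. Most tunneling experiments measure the local density of states of this liquid [3]. Momentum-conserving tunneling measures the wavevector-dependent spectral function, which also reveals how an added electron breaks up into bosons.

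For bosons with a linear dispersion the spectral function is a single sharp line. The Coulomb interaction makes the boson velocity depend logarithmically on wavevector [4], and Zülicke and MacDonald [5] showed that the line then acquires a width. They expressed it as a sum over integer partitions and estimated the position of its peak. Jolad, Sen and Jain [6] evaluated such sums numerically with realistic dispersions. The most complete results are those of Matveev [7], who treated $\nu=1$ in the thermodynamic limit. He derived an integral equation for the line shape and solved it numerically, judging an analytic solution not to be feasible. He also found the variance, the threshold law and the high-energy tail, and he located an infinite sequence of singularities, whose form was left open.

These line shapes were all calculated with free bosons. Interactions between the bosons, which arise from band curvature for example, are known to control line shapes in other one-dimensional systems [8]. Their neglect in the Coulomb case has rested on a comparison of energy scales [7,9]. The microscopic derivation of free bosons at $\nu=1$ by Cappelli, Trugenberger and Zemba [10] is an expansion in the inverse sample size, whereas a continuous line forms only when the number of available modes grows with the sample.

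In this paper we solve for the line shape at every $m$ and determine all of its singularities. We then bound the effect of boson interactions nonperturbatively and uniformly in the sample size. At $\nu=1$ this gives the long-wavelength spectral function of the microscopic Coulomb problem in the lowest Landau level. For $m>1$ we assume, as in Ref. [5], that the edge has a single boson branch. We work throughout with a clean edge at zero temperature, and set $\hbar=1$.

For an edge of circumference $2\pi R$ the harmonic CLL Hamiltonian is

$$
H_0=\sum_{n>0}E(n/R)\,a_n^\dagger a_n,\qquad E(k)=-uk\ln(\alpha k\ell). \tag{1}
$$

Here $u=\nu e^2/\pi\epsilon$, $\ell$ is the magnetic length, and $\alpha$ depends on the confinement. An electron added at wavevector $k_F+q$, with $q=Q/R$, creates the state [2,5]

$$
|\psi_Q\rangle=\Pi_Q\exp\Big(\sum_{n>0}\sqrt{m/n}\;a_n^\dagger\Big)|0\rangle , \tag{2}
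$$

up to a constant factor. The operator $\Pi_Q$ projects onto boson occupations $(l)$ with $\sum_n nl_n=Q$. We call this finite-dimensional space *level* $Q$. The weights and energies of its basis states are

$$
w^{(l)}=\prod_n\frac{(m/n)^{l_n}}{l_n!},\qquad E^{(l)}=E(q)+uq\,h^{(l)},\qquad h^{(l)}=-\sum_n l_n\frac nQ\ln\frac nQ . \tag{3}
$$

The scaled energy $h^{(l)}$ is thus the Shannon entropy of the division of momentum among the bosons. The total weight is the coefficient of $z^Q$ in $(1-z)^{-m}$, namely $Z_Q=\binom{Q+m-1}{Q}$.

Let $H$ be the full Hamiltonian. It may be either the general anharmonic edge theory of Eq. (20) or the microscopic Hamiltonian of Eq. (22). At energy $\xi$ above the chemical potential, and with resolution $\Gamma$, the normalized spectral function is

$$
A_\Gamma(q,\xi)=-\frac1{\pi Z_Q}\,\mathrm{Im}\,\langle\psi_Q|(\xi+i\Gamma-H)^{-1}|\psi_Q\rangle . \tag{4}
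$$

Write $\xi=E(q)+uqh$ and $\Gamma=uqg$. Our main result is that, for $Q\ge2$, small $q\ell$, and $q\ell\le g\le1$,

$$
uq\,A_\Gamma(q,\xi)=\left[\int\frac{(g/\pi)\,F_m(h')\,dh'}{(h-h')^2+g^2}+O\!\left(\frac{\ln^2Q}{g^2Q}\right)\right]\left[1+O\!\left(\frac{q\ell}{g}\right)\right], \tag{5}
$$

with constants independent of $h$, $g$, $q$ and $R$. The limits $qR\to\infty$ and $q\ell\to0$ may therefore be taken in any order. The probability density $F_m$ depends only on $m$ and vanishes for $h<0$. In terms of the entire function

$$
\Phi(x)=\frac{i\pi}2+\int_0^\infty\frac{dr}{r}\left[(ir)^{-r}e^{-rx}-e^{-r}\right], \tag{6}
$$

it is given by the absolutely convergent integral

$$
F_m^{(m-2)}(h)=\frac{(m-1)!}{2\pi^2}\,\mathrm{Re}\left\{i^m\int_{-\infty}^{\infty}dx\;e^{m\Phi(x)}\big[\Phi(x)-\Phi(x-h)\big]^*\right\}. \tag{7}
$$

The superscript denotes a derivative, and all lower derivatives vanish at $h=0$. For $m=1$ the left side means $\int_0^hF_1$.

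We begin with the harmonic model and its thermodynamic limit. The probabilities $w^{(l)}/Z_Q$ form the Ewens distribution, whose convergence to the Poisson-Dirichlet law is classical [11]. We need a rate of convergence for the energy, which we obtain by the size-biased sampling used in that theory.

Let $h_Q$ be the random variable with values $h^{(l)}$ and these probabilities, and let $h_0=0$. Remove one boson, chosen with probability proportional to its momentum. If it occupies mode $n$, the remaining configuration $(l')$ lies at level $j=Q-n$, and $nl_nw^{(l)}=mw^{(l')}$. Hence $j$ has probability $mZ_j/QZ_Q$, and for given $j$ the remainder has the weights (3) of level $j$. It follows that, in distribution,

$$
h_Q=s(j/Q)+(j/Q)\,h_j,\qquad s(y)=-y\ln y-(1-y)\ln(1-y). \tag{8}
$$

The probability that the remainder lies below level $j$ is

$$
\zeta_j=\frac{jZ_j}{QZ_Q}=\prod_{r=0}^{m-1}\frac{j+r}{Q+r}.
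$$

Each factor lies between $j/Q$ and $(j+m-1)/Q$. Draw $y\in[0,1]$ with density $my^{m-1}$, and generate $j$ by the rule $\zeta_j\le y^m<\zeta_{j+1}$. Then $0\le y-j/Q\le m/Q$.

With independent copies $y_i$ of $y$, define

$$
h_\infty=s(y_1)+y_1s(y_2)+y_1y_2s(y_3)+\cdots=s(y_1)+y_1h_\infty' , \tag{9}
$$

where $h'_\infty$ is a copy of $h_\infty$ independent of $y_1$. The series has a finite mean because $s\le\ln2$ and $\langle y\rangle<1$. For $m=1$, Eqs. (8) and (9) are equivalent to the recursion and the integral equation of Ref. [7].

Let $d_Q$ be the minimum of $\langle|h_Q-h_\infty|\rangle$ over joint distributions of the two variables. Concavity and symmetry of $s$ give $|s(y)-s(y')|\le s(|y-y'|)$. Subtracting (8) from (9) therefore yields

$$
Qd_Q\le C\ln(eQ)+\langle jd_j\rangle ,
$$

where $C$ denotes a constant. We iterate this inequality until no bosons remain. The mean number of steps is the mean boson number, $m\,\partial_m\ln Z_Q=\sum_{r=0}^{Q-1}m/(m+r)$, and so

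$$
d_Q\le C\,\frac{\ln^2(eQ)}{Q}. \tag{10}
$$

The slope of the Lorentzian in Eq. (5) is less than $1/g^2$. This proves Eq. (5) for $H=H_0$, with $F_m$ the distribution of $h_\infty$.

The variable $h_\infty$ is the entropy of the Poisson-Dirichlet weights with parameter $m$. Its mean and variance are known from Bayesian statistics [12]:

$$
\bar h=\sum_{j=1}^m\frac1j,\qquad \mathrm{var}\,h=\sum_{j=1}^m\frac1{j^2}-\frac{m}{m+1}\,\frac{\pi^2}6 . \tag{11}
$$

For $m=1$ the variance agrees with Ref. [7]. For $\nu=1/3$ the line is centered $\frac{11}{6}uq$ above the threshold $E(q)$ and has rms width $0.357\,uq$. The peak estimate of Ref. [5] corresponds to $h\sim m^2(\ln Q)/Q$, which tends to zero. We show below that $h_\infty$ has a density, so a window of this size contains a vanishing fraction of the weight. That estimate therefore does not describe the line at large $Q$.

We now solve Eq. (9). The function $f(t)=\langle e^{-ith_\infty}\rangle$ satisfies

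$$
f(t)=m\int_0^1dy\;y^{m-1}e^{-its(y)}f(yt).
$$

For $t>0$ put $b(t)=t^{m-1}e^{it\ln t}f(t)/(m-1)!$, and substitute $k=(1-y)t$. Since $t\ln t-ts(y)=k\ln k+(t-k)\ln(t-k)$, the equation becomes a convolution,

$$
t\,b(t)=m\int_0^tdk\;e^{ik\ln k}\,b(t-k). \tag{12}
$$

For $\mathrm{Im}\,x>0$ the transform $B(x)=\int_0^\infty b(t)e^{ixt}dt$ thus obeys

$$
B'(x)=imB(x)\int_0^\infty e^{ik(x+\ln k)}dk .
$$

The condition $f(0)=1$ requires $B\simeq(-ix)^{-m}$ as $x\to i\infty$, where $\simeq$ means that the ratio of the two sides tends to one. The solution is

$$
B=e^{m\Phi},\qquad\Phi(x)=-\ln(-ix)+\int_0^\infty\frac{dk}k\,e^{ikx}\big(e^{ik\ln k}-1\big). \tag{13}
$$

This is the scaling form of the bosonized Green's function, and it is analogous to the Cifarelli-Regazzini identity for Dirichlet averages [13]. For $x$ in the first quadrant we may rotate the contour to $k=ir$. Using $\ln x=\int_0^\infty(e^{-r}-e^{-rx})\,dr/r$ then gives Eq. (6). Since $\Phi$ is entire and $b$ grows at most as a power, $e^{m\Phi}$ on the real axis is the Fourier transform of $b$ in the sense of distributions.

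To invert the transform we need $\Phi$ at large real $|x|$. For $x\to+\infty$, Eq. (6) gives $e^{\Phi}\simeq i/x$ and $\Phi^{(j)}=O(x^{-j})$ for $j\ge1$. For $x\to-\infty$ we set $p=e^{-1-x}$ and write Eq. (13) as

$$
\Phi=\gamma+\lim_{k_0\to0}\Big[\ln k_0+\int_{k_0}^\infty\frac{dk}k\,e^{ik[\ln(k/p)-1]}\Big],
$$

where $\gamma$ is Euler's constant. The phase is stationary at $k=p$.

Call a function *regular of size* $M(p)$ if it and all of its derivatives with respect to $\ln p$ are $O(M)$ at large $p$. We use the stationary-phase theorem in the following form [14]. Suppose that an amplitude $a(v,p)$ and its $v$-derivatives are regular of size $M$ and supported in a fixed compact interval. Suppose that the smooth phase $\varphi(v)$ has there a single, nondegenerate stationary point $v_0$. Then $\int a\,e^{ip[\varphi(v)-\varphi(v_0)]}dv$ is regular of size $Mp^{-1/2}$, and it equals $a(v_0,p)[2\pi i/p\varphi''(v_0)]^{1/2}+O(Mp^{-3/2})$.

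In both applications below, $|v\varphi'|$ is bounded away from zero outside a neighborhood of $v_0$ and grows at least linearly as $v\to\infty$. Repeated integration by parts in $\ln v$ then makes the outer regions, and their derivatives, smaller than any inverse power of the large parameter.

Split the $k$ integral with a smooth cutoff $\chi(k/p)$, equal to one near the origin and to zero for $k>p/2$. With $k=pv$, the part containing $1-\chi$ has $\varphi=v\ln v-v$ and $v_0=1$. Therefore

$$
\Phi=\Phi_s+e^{-ip}\sigma(p),\qquad\sigma\simeq(2\pi i/p)^{1/2}, \tag{14}
$$

with $\sigma$ regular of size $p^{-1/2}$.

In the soft part $\Phi_s$, put $\Lambda=\ln(p/k)$ and change variable to $\tau=k(1+\Lambda)$. Then $dk/k=(1+1/\Lambda)\,d\tau/\tau$, and $\Lambda$ depends only on $\tau/p$. Let $\Lambda_1$ be its value at $\tau=1$. It satisfies $\Lambda_1\simeq\ln p$ and $d\Lambda_1/d\ln p=1+1/\Lambda_1$. For large $p$,

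$$
\Phi_s=\gamma-\ln(1+\Lambda_1)+\int_0^\infty\frac{d\tau}\tau\,\beta(\tau/p)\big[e^{-i\tau}-\Theta(1-\tau)\big], \tag{15}
$$

where $\beta=(1+1/\Lambda)\chi$, continued by zero.

With $\beta$ replaced by one, the integral equals $-\gamma-i\pi/2$. The function $\beta-1$ and each of its derivatives with respect to $\ln(\tau/p)$ are bounded by $C/\ln(2+p/\tau)$. For $\tau<1$ we use $|e^{-i\tau}-1|\le\tau$, and for $\tau>1$ we integrate by parts once. This shows that the error of the replacement is regular of size $1/\ln p$. Consequently $e^{\Phi_s}\simeq1/(i\ln p)$, and every $x$-derivative of $\Phi_s$ is $O(1/|x|)$.

In particular $|e^{m\Phi}|\simeq|x|^{-m}$ at both ends of the real axis. It follows that $b$, and hence $t^{m-1}f$, is square integrable. Thus $h_\infty$ has a density $F_m$, which has $m-2$ continuous derivatives when $m\ge2$. By Eq. (13), $\Phi(x)-\Phi(x-h)$ is the transform of the square-integrable function $e^{it\ln t}(1-e^{-ith})/t$ on $t>0$. Parseval's identity turns the right side of Eq. (7) into

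$$
\frac1\pi\,\mathrm{Re}\int_0^\infty dt\;(it)^{m-2}f(t)\,\big(e^{ith}-1\big)=F_m^{(m-2)}(h)-F_m^{(m-2)}(0). \tag{16}
$$

The last term vanishes because $F_m=0$ for $h<0$. This proves Eq. (7).

The singularities of $F_m$ follow from the expansion

$$
e^{m\Phi}=e^{m\Phi_s}\sum_{n\ge0}\frac{(m\sigma)^n}{n!}\,e^{-inp}.
$$

Subtract from $e^{m\Phi}$ the terms $n=1,\dots,2N$, each smoothly restricted to large $p$. By the estimates above, the $N$th $x$-derivative of the remainder is integrable on the whole axis. Its contribution to $b(t)=\int e^{-ixt}e^{m\Phi}dx/2\pi$ is therefore $O(t^{-N})$.

In the $n$th term we substitute $p=tv/n$. Its phase becomes $t\ln(t/n)+t(1+\ln v-v)$, and stationary phase at $v=1$ gives

$$
f(t)=\sum_{n=1}^{2N}e^{-it\ln n}f_n(t)+O(t^{1-m-N}),\qquad f_n(t)\simeq\frac{D_n\,(i/t)^{(n-1)/2}}{(it\ln t)^m}, \tag{17}
$$

$$
D_n=\frac{(m-1)!\;m^n\,n^{n/2}\,(2\pi)^{(n-1)/2}}{n!}.
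$$

Each $f_n$ is regular of the size shown, so its contribution to $F_m$ is smooth except at $h=\ln n$. Since $N$ is arbitrary, $F_m$ is infinitely differentiable everywhere except at $h=\ln n$, $n=1,2,\dots$. These are the energies at which $n$ bosons share the momentum equally [7]. Singularities of the same origin were found for randomly broken objects by Derrida and Flyvbjerg [15].

To measure their strength, let $j=m-1+\lfloor n/2\rfloor$. Up to terms of order $\delta$,

$$
F_m^{(j)}(\ln n+\delta)-F_m^{(j)}(\ln n-\delta)=\frac2\pi\,\mathrm{Re}\int_2^\infty dt\;i(it)^jf_n(t)\sin(t\delta).
$$

The real part of $i(it)^jf_n$ is asymptotic to $(-1)^{\lfloor n/2\rfloor}D_n(\ln t)^{-m}$, multiplied by $1/t$ for odd $n$ and by $(2t)^{-1/2}$ for even $n$. The region $t\delta\ll1$ is controlled by $|\sin t\delta|\le t\delta$, and the region $t\delta\gg1$ by one integration by parts. We may therefore replace $\ln t$ by $\ln(1/\delta)$ to leading order. As $\delta\to0^+$,

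$$
F_m^{(j)}(\ln n+\delta)-F_m^{(j)}(\ln n-\delta)\simeq\frac{(-1)^{\lfloor n/2\rfloor}D_n}{\ln^m(1/\delta)}\times
\begin{cases}1,&n\ \text{odd},\\[2pt](\pi\delta)^{-1/2},&n\ \text{even}.\end{cases} \tag{18}
$$

Every point $\ln n$ is thus singular. The case $n=1$ gives the threshold law $F_m\simeq mh^{m-1}/\ln^m(1/h)$, which for $m=1$ is that of Ref. [7]. At $\nu=1$ the slope is unbounded near $h=\ln2$. Across $h=\ln3$, where the numerical solution has its maximum [7], the slope changes by $-\sqrt3\,\pi/\ln(1/\delta)$, so this feature is a logarithmically softened corner. At $\nu=1/3$ both features appear in the third derivative.

We turn next to interactions between the bosons. Let $H=H_0+\delta H$ conserve momentum, and put $\lambda=\|\delta H\|/\Gamma$, with the operator norm taken at level $Q$. Let $G$ and $G_0$ be the resolvents of $H$ and $H_0$ at $\xi+i\Gamma$. For any state $\psi$ at this level, the identity $G^\dagger=G_0^\dagger+G^\dagger\delta H\,G_0^\dagger$ gives $\|G^\dagger\psi\|\le(1+\lambda)\|G_0\psi\|$. We also have $G-G_0=G\,\delta H\,G_0$ and $\Gamma\|G_0\psi\|^2=-\mathrm{Im}\langle\psi|G_0|\psi\rangle$. Together these relations imply

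$$
\big|A_\Gamma-A^0_\Gamma\big|\le\lambda(1+\lambda)\,A^0_\Gamma \tag{19}
$$

at every energy, where $A^0_\Gamma$ is calculated with $H_0$. To prove Eq. (5) it therefore suffices to show that $\|\delta H\|=O(uq^2\ell)$ uniformly in $R$.

Write $J_n=\sqrt n\,a_n$ for the density modes, so that $\sum_nJ_n^\dagger J_n=Q$ at level $Q$. A general anharmonic term has the form

$$
\delta H_{ab}=R^{1-a-b}\sum v_{ab}(\mathbf n,\mathbf n')\,J^\dagger_{n_1}\cdots J^\dagger_{n_a}J_{n'_1}\cdots J_{n'_b},\qquad a+b\ge3, \tag{20}
$$

where the sum runs over positive integers with $\sum_i n_i=\sum_i n'_i$. The power of $R$ is that of a product of $a+b$ densities integrated along the edge. Momentum conservation forces $a,b\ge1$, so $|0\rangle$ remains an eigenstate.

We admit any Hermitian sum of such terms whose vertices satisfy $|v_{ab}|\le u(C\ell)^{a+b-2}$ at long wavelengths. This is their natural size when $\ell$ is the only microscopic length. We also admit a correction $|\delta E(k)|\le Cuk^2\ell$ to the dispersion. Its norm is at most $Cuq^2\ell$, since the boson momenta are positive and add up to $q$.

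To bound (20), let $J_{\mathbf n}=J_{n_1}\cdots J_{n_a}$ and let $\phi$ be a unit vector at level $Q$. Each $J_n$ lowers the level, so applying the sum rule $a$ times gives $\sum_{\mathbf n}\|J_{\mathbf n}\phi\|^2\le Q^a$. Only tuples with total $L\le Q$ contribute, and there are at most $Q^{a-1}$ of them for each $L$. We apply the Cauchy-Schwarz inequality first at fixed $L$ and then to the sum over $L$. For unit vectors $\phi,\phi'$ the result is

$$
|\langle\phi|\delta H_{ab}|\phi'\rangle|\le R^{1-a-b}\,Q^{(a+b-2)/2}\,Q^{(a+b)/2}\max|v_{ab}|\le uq\,(Cq\ell)^{a+b-2}. \tag{21}
$$

The sample size has dropped out. For $Cq\ell\le1/2$ the sum over all $a$ and $b$ is $O(uq^2\ell)$, as required.

Corrections to the electron operator are equally harmless. After normal ordering they multiply the exponential in Eq. (2) by

$$
1+\sum_{a\ge1}R^{-a}\sum_{\mathbf n}\eta_a(\mathbf n)\,J^\dagger_{\mathbf n},
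$$

and we admit any coefficients with $|\eta_a|\le(C\ell)^a$. The exponential creates an eigenstate of every $J_n$ with eigenvalue $\sqrt m$. We may therefore replace $J^\dagger_{\mathbf n}$ by $m^{-a/2}J^\dagger_{\mathbf n}J_{\mathbf n}$. These operators are diagonal in $(l)$ and nonnegative, and their sum over $\mathbf n$ is at most $Q^a$. Each weight $w^{(l)}$ consequently changes by a factor $1+O(q\ell)$. Applying Eq. (19) to the corrected state completes the derivation of Eq. (5) for the anharmonic theory.

At $\nu=1$ no assumption about vertices is needed. Consider spin-polarized electrons in the lowest Landau level on a cylinder of circumference $2\pi R$, with the Coulomb interaction made periodic along the edge, and set $\ell=1$. The orbital with half-integer label $j$ is centered at $y=j/R$. Let $|0\rangle$ be the state with all $j<0$ filled. It is the only state with its charge and momentum, so it is an exact eigenstate. We take the confinement steep enough that the edge is not reconstructed.

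The projected density operators [16] are

$$
\rho_n(\kappa)=\sum_je^{-i\kappa(j-n/2)/R}\,c^\dagger_{j-n}c_j ,
$$

where for $n=0$ we replace $c_j^\dagger c_j$ by its deviation $\delta n_j$ from the value in $|0\rangle$. By the exact boson-fermion correspondence [17], $\rho_n(0)=J_n$ for $n>0$. By the same correspondence, adding an electron in orbital $Q-\frac12$ to the sea $j<-1$ produces precisely the state (2) with $m=1$.

We have $\rho_{-n}(-\kappa)=\rho_n^\dagger(\kappa)$ and $[\rho_n(\kappa),\rho_n^\dagger(\kappa)]=n$. Up to a constant and a shift of the chemical potential, the full Hamiltonian, including exchange, is therefore

$$
H=\sum_jU(j/R)\,\delta n_j+\frac u{4R}\int d\kappa\,W_0(\kappa)\,\rho_0^\dagger\rho_0+\frac u{2R}\sum_{n>0}\int d\kappa\,W_n(\kappa)\,\rho_n^\dagger\rho_n , \tag{22}
$$

$$
W_n(\kappa)=\frac{e^{-(k^2+\kappa^2)/2}}{\sqrt{k^2+\kappa^2}},\qquad k=\frac nR .
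$$

Here $U$ is the orbital average of the potential due to the confinement, the background and the filled sea. We assume only that its curvature near the edge is bounded, $|U''|\le U_2$.

The first two terms are diagonal in the fermion occupations, which at level $Q$ obey $\sum_j\delta n_j=0$ and $\sum_j|j\,\delta n_j|=Q$. The first term thus differs from $U'(0)q$ by at most $U_2q^2/2$. In the second we have $|\rho_0(\kappa)|\le|\kappa|q$. Since $\int\kappa^2W_0\,d\kappa=2$, that term is at most $uq^2/2R\le uq^3/2$.

The third term contains the scattering, and we control it with an exchange identity. Because $W_n$ is even in $\kappa$, only the even part of $\rho_n^\dagger\rho_n$ enters. This is the nonnegative operator

$$
S_n(\kappa)=T_n+\sum_{r>0}X_{nr}\cos(\kappa r/R), \tag{23}
$$

where

$$
T_n=\sum_jc_j^\dagger c_j\,(1-c^\dagger_{j-n}c_{j-n})\ge0,\qquad X_{nr}=\sum_jc^\dagger_{j+r}c_{j+r-n}c^\dagger_{j-n}c_j+\text{H.c.}
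$$

In $X_{rn}$, shift the summation index from $j$ to $j+r-n$. The result is $X_{nr}$ with its two annihilation operators exchanged, so $X_{rn}=-X_{nr}$. At level $Q$ the operator $X_{nr}$ vanishes for $n>Q$, because its rightmost pair lowers the level by $n$. By antisymmetry it also vanishes for $r>Q$.

Setting $\kappa=0$ in Eq. (23) gives $J_n^\dagger J_n=T_n+\sum_rX_{nr}$. Antisymmetry then implies $\sum_nT_n=Q$ and $\sum_nX_{nr}=T_r-J_r^\dagger J_r$. Hence, for every $\kappa$,

$$
\sum_nS_n(\kappa)=Q+\sum_{r>0}\big(T_r-J_r^\dagger J_r\big)\cos(\kappa r/R)\le3Q . \tag{24}
$$

Now fix $\kappa$ and a unit vector $\phi$ at level $Q$, and define

$$
P(\kappa')=\sum_nW_n(\kappa)\,\langle\phi|S_n(\kappa')|\phi\rangle .
$$

This is a cosine polynomial in $\kappa'$ with frequencies at most $q$. Since $0\le W_n\le W_0$, its values lie between $0$ and $3QW_0(\kappa)$. Bernstein's inequality [18] states that differentiation increases the maximum modulus of a trigonometric polynomial with frequencies at most $q$ by no more than a factor $q$. We apply it twice to $P-\frac32QW_0$ and use $P'(0)=0$, obtaining

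$$
|P(\kappa)-P(0)|\le\tfrac34\,\kappa^2q^2Q\,W_0(\kappa).
$$

Replacing $\rho_n(\kappa)$ by $J_n$ in the third term of Eq. (22) therefore changes that term by at most $\frac34uq^3$ in norm. The remaining integral is $\int W_n\,d\kappa=e^{-k^2/4}K_0(k^2/4)$, with $K_0$ a modified Bessel function. Collecting the three estimates, we find for every $R$ and $Q$

$$
\Big\|H-\sum_{n>0}E_1(n/R)\,a_n^\dagger a_n\Big\|\le\tfrac12U_2q^2+\tfrac54uq^3, \tag{25}
$$

$$
E_1(k)=U'(0)\,k+\tfrac12uk\,e^{-k^2/4}K_0(k^2/4).
$$

Here $U_2$ need bound $|U''|$ only for $|y|\le q$. At small $k$ we have $E_1(k)=E(k)+O(uk^3|\ln k|)$, with $\alpha=(e^\gamma/8)^{1/2}e^{-U'(0)/u}$. Thus $\|\delta H\|=O(q^2)$, and Eq. (5) holds for the microscopic model. The order $q^2$ cannot be improved in general, because for $R\to\infty$ the curvature of $U$ displaces the center of the line by $U''(0)q^2/2$ to leading order.

These results apply directly to the vertical tunneling experiment proposed in Ref. [5]. Consider two parallel edges with the same dispersion, whose Fermi wavevectors differ by $\tilde q$. Momentum-conserving tunneling adds an electron to one edge and a hole to the other. It creates the state (2) of their antisymmetric mode, with $m$ replaced by $2m$ and $u$ unchanged [5]. Our derivation did not require $m$ to be odd, and the norm bounds for the two edges add. For $1/R\ll\tilde q\ll1/\ell$ the current is therefore

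$$
I(V)\propto\tilde q^{\,2m-2}\,F_{2m}\!\left(\frac{eV-E(\tilde q)}{u\tilde q}\right), \tag{26}
$$

with the accuracy stated in Eq. (5). At $\nu=1$ this curve is given by Eq. (7) with no further integration.

By Eq. (11), the distance from threshold to the center of the curve, divided by its rms width, is $3.83$ at $\nu=1$ and $8.58$ at $\nu=1/3$. This ratio contains neither the dielectric constant nor the confinement, so it measures the electron exponent $m$ directly. As in Ref. [5], Eq. (26) neglects the interaction between the two edges. The singularities (18) belong to the limiting curve, and Eq. (5) guarantees them in a given sample only at resolutions for which both of its error terms are small.

In summary, the long-wavelength electron spectral function of a single-branch QH edge with Coulomb interaction is the universal function (7), whose singularities are given by Eq. (18). Boson interactions of all orders leave it unchanged as $q\ell\to0$, uniformly in the sample size. At $\nu=1$ it follows from the lowest-Landau-level Coulomb Hamiltonian itself. A corresponding microscopic derivation for fractional filling is not given here.

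---

[1] B. I. Halperin, Phys. Rev. B **25**, 2185 (1982).

[2] X.-G. Wen, Phys. Rev. B **41**, 12838 (1990); Int. J. Mod. Phys. B **6**, 1711 (1992).

[3] A. M. Chang, Rev. Mod. Phys. **75**, 1449 (2003).

[4] V. A. Volkov and S. A. Mikhailov, Sov. Phys. JETP **67**, 1639 (1988).

[5] U. Zülicke and A. H. MacDonald, Phys. Rev. B **54**, R8349 (1996); arXiv:cond-mat/9607075.

[6] S. Jolad, D. Sen, and J. K. Jain, Phys. Rev. B **82**, 075315 (2010); arXiv:1005.4198.

[7] K. A. Matveev, Phys. Rev. Lett. **128**, 176802 (2022); arXiv:2203.01458.

[8] A. Imambekov, T. L. Schmidt, and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).

[9] I. Martin and K. A. Matveev, Phys. Rev. B **105**, 045119 (2022); arXiv:2109.06220.

[10] A. Cappelli, C. A. Trugenberger, and G. R. Zemba, Ann. Phys. (N.Y.) **246**, 86 (1996); arXiv:cond-mat/9407095.

[11] W. J. Ewens, Theor. Popul. Biol. **3**, 87 (1972); J. F. C. Kingman, J. R. Stat. Soc. B **37**, 1 (1975); R. Arratia, A. D. Barbour, and S. Tavaré, *Logarithmic Combinatorial Structures: A Probabilistic Approach* (EMS, Zürich, 2003).

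[12] E. Archer, I. M. Park, and J. W. Pillow, J. Mach. Learn. Res. **15**, 2833 (2014); arXiv:1302.0328. Equation (11) is their prior mean and variance at zero discount and concentration $m$.

[13] D. M. Cifarelli and E. Regazzini, Ann. Statist. **18**, 429 (1990).

[14] C. D. Sogge, *Fourier Integrals in Classical Analysis* (Cambridge University Press, Cambridge, 1993), Sec. 1.1.

[15] B. Derrida and H. Flyvbjerg, J. Phys. A **20**, 5273 (1987).

[16] S. M. Girvin, A. H. MacDonald, and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).

[17] F. D. M. Haldane, J. Phys. C **14**, 2585 (1981); M. Stone, Phys. Rev. B **42**, 8399 (1990).

[18] A. Zygmund, *Trigonometric Series*, 2nd ed. (Cambridge University Press, Cambridge, 1959), Vol. II, Chap. X.
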